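\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}

\title{A short proof that random walk speed is proper on Teichmüller space}
\author{Claude}
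\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take an admissible random walk with finite first moment on the fundamental group of a surface of negative Euler characteristic. Azemar, Gadre, Gouëzel, Haettel, Lessa and Uyanik showed that its speed is a proper function of the hyperbolic metric, and grows at least linearly with the Teichmüller distance. We give a short proof of both results. In place of limiting $\R$-trees, Schottky sets and pivotal times, it uses a count of nested half-planes. The count is made with the ergodic theorem for one metric, and is then valid for all of them.
\end{abstract}

\section{Introduction and statements of results}

Throughout, $M$ is a compact oriented surface with $\chi(M)<0$, $\Gamma$ is its fundamental group, and $\T(M)$ is its Teichmüller space. When $M$ has boundary, the points of $\T(M)$ are marked complete hyperbolic metrics of finite area on the interior; ends of infinite area are treated in Section~\ref{sec:funnels}. We fix a probability measure $\mu$ on $\Gamma$ which is \emph{admissible} (its support generates $\Gamma$ as a semigroup) and has \emph{finite first moment} (word length is $\mu$-integrable). Let $g_1,g_2,\dotsc$ be independent with law $\mu$, and put $Z_n=g_1\dotsm g_n$. The \emph{speed} of this walk for a hyperbolic metric $\rho$ is the almost sure limit
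\[
\ell(\rho)=\lim_{n\to\infty}\frac{\abs{Z_n}_\rho}{n},
\]
where $\abs{g}_\rho$ is the infimum of the $\rho$-lengths of loops freely homotopic to $g$.

The purpose of this note is to give a simple proof of the following two theorems of Azemar, Gadre, Gouëzel, Haettel, Lessa and Uyanik~\cite{AGG}.

\begin{maintheorem}[Properness of the speed]\label{thm:proper}
For every admissible $\mu$ with finite first moment, $\ell\colon\T(M)\to[0,+\infty)$ is a proper function.
\end{maintheorem}

\begin{maintheorem}[Linear growth]\label{thm:linear}
Given $[\rho_0]\in\T(M)$, there is $c>0$ such that $\ell(\rho)\ge c\dist_{Teich}([\rho_0],[\rho])$ for every $[\rho]\in\T(M)$.
\end{maintheorem}

The difficulty is that long steps of the walk may cancel, and this has to be controlled uniformly as the metric degenerates. We know of two earlier proofs. The original one rescales a diverging sequence of metrics to obtain an action on an $\R$-tree. It then shows that speed is lower semicontinuous along converging actions, by making Gouëzel's pivotal time estimates~\cite{Gou} uniform. More recently, Fujiwara and Tanaka~\cite[Theorem~1.3]{FT} removed the passage to a limit. They construct Schottky sets with explicit constants, using the Margulis lemma and a Bochi-type inequality, and then apply pivotal times.

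We deduce both theorems from the following inequality.

\begin{maintheorem}[Speed dominates the length of each curve]\label{thm:curve}
For each $\gamma\in\Gamma$ there is $c_\gamma>0$ such that
\[
\ell(\rho)\ge c_\gamma\abs{\gamma}_\rho\qquad\text{for every }[\rho]\in\T(M).
\]
\end{maintheorem}

The inequality itself is a consequence of~\cite[Theorem~3.3]{AGG}. What we offer is its proof, which takes about a page and needs no estimate on the walk that is uniform in the metric. We attach to $\gamma$ two arcs $A$ and $B$ of the circle at infinity, and consider the elements of $\Gamma$ that send the complement of $A$ into $B$. This condition is topological, so it does not depend on the metric. A product of $k$ such elements determines a chain of nested half-planes, and this forces its length to be at least $k\abs{\gamma}_\rho$ for every $\rho$. It remains to cut the walk into linearly many such elements, which can be done in a single reference metric. Apart from plane hyperbolic geometry, the inputs are the topological conjugacy of the boundary actions, convergence of the walk to the boundary for one metric, and Birkhoff's ergodic theorem.

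Several of the ideas have precedents. Lower bounds on Lyapunov exponents from invariant cones and first return maps go back at least to Wojtkowski~\cite{Woj}; see also~\cite{ABY}. Counting the times at which the past and the future of a walk lie in opposite regions is how Maher and Tiozzo prove that the speed of a fixed action is positive~\cite[Section~5]{MT}, and Lemma~\ref{lem:cut} is a variant of their argument with persistent segments. Using one circle at infinity for all metrics is the starting point of Bonahon's theory of currents~\cite{Bon}. The step that makes these ideas suffice here is the choice of arcs in Lemma~\ref{lem:nested}.

Our argument relies on the boundary being a circle. It does not recover the general semicontinuity theorem of~\cite{AGG}, which it makes unnecessary for Theorems~\ref{thm:proper} and~\ref{thm:linear}, or the results of~\cite{FT} for other spaces.

As observed in~\cite{AGG}, Theorem~\ref{thm:proper} and the dimension formula of~\cite{Tan} imply that the dimension of the hitting measure tends to $0$ at infinity in $\T(M)$. Azemar~\cite{Aze} has shown that the linear rate in Theorem~\ref{thm:linear} cannot be improved.

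\section{Preliminaries}\label{sec:prelim}

\subsection{Teichmüller geometry}\label{sec:teich}

For the standard facts below we refer to~\cite{Bus,FM,Hub}. We identify a marked metric with its holonomy $\rho\colon\Gamma\to\operatorname{PSL}(2,\R)$, which acts on the hyperbolic plane $\Hyp$. Then $\abs{g}_\rho$ is the translation length of $\rho(g)$, so that
\begin{equation}\label{eq:stable}
\abs{g}_\rho=\lim_{m\to\infty}\frac1m\dist(x,\rho(g)^mx)\qquad\text{for any }x\in\Hyp.
\end{equation}

Any two points $[\rho_0],[\rho]\in\T(M)$ are related by a quasiconformal map compatible with the markings. The distance $\dist_{Teich}([\rho_0],[\rho])$ is half the logarithm of the least dilatation of such a map. A lift of the map to $\Hyp$ extends to a homeomorphism $\varphi$ of $\partial\Hyp$ satisfying
\begin{equation}\label{eq:conj}
\varphi\circ\rho_0(g)=\rho(g)\circ\varphi\qquad\text{for all }g\in\Gamma.
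\end{equation}

Let $F$ consist of the interior curves of a pants decomposition of $M$ together with, for each of them, a simple closed curve which crosses it and misses the others. Every nonzero measured foliation has positive intersection number with some curve of $F$. Put
\[
L(\rho)=\max_{\gamma\in F}\abs{\gamma}_\rho .
\]
(If $M$ is a pair of pants then $\T(M)$ is a point, and we leave this case aside in Section~\ref{sec:deduce}.) It is classical that $L$ is proper on $\T(M)$; see~\cite[Lemma~3.1]{Ker83}. In Fenchel--Nielsen coordinates, a bound on $L$ bounds the lengths from above, bounds them from below by the collar lemma, and then bounds the twists. Since closed Teichmüller balls are compact, Lemma~\ref{lem:teich} below gives another proof.

For Theorem~\ref{thm:linear} only, we use the extremal length $\ext_\rho(\alpha)$ of an essential simple closed curve $\alpha$. This is the supremum, over conformal metrics, of the squared length of the homotopy class divided by the area. It extends continuously to measured foliations, homogeneously of degree two, and satisfies Kerckhoff's formula~\cite{Ker80,GM}
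\begin{equation}\label{eq:kerckhoff}
e^{2\dist_{Teich}([\rho_0],[\rho])}=\sup_\alpha\frac{\ext_{\rho_0}(\alpha)}{\ext_\rho(\alpha)}.
\end{equation}

\subsection{Random walks on the hyperbolic plane}

Fix $o\in\Hyp$. The speed is also the almost sure limit of $\dist(o,\rho(Z_n)o)/n$; see~\cite{BCK}. As $\abs{g}_\rho\le\dist(o,\rho(g)o)$, the lower bound we prove applies directly to either definition.

The function $\ell$ is continuous. Indeed, Wolpert's inequality~\cite[Lemma~3.1]{Wol} states that $\abs{g}_\rho\le K\abs{g}_{\rho'}$ for all $g\in\Gamma$, where $K=e^{2\dist_{Teich}([\rho],[\rho'])}$. Hence $K^{-1}\ell(\rho')\le\ell(\rho)\le K\ell(\rho')$.

We need the following classical theorem, which concerns a single representation.

\begin{theorem}[Convergence to the boundary \cite{Fur,Kai}]\label{thm:boundary}
Let $\rho_0\colon\Gamma\to\operatorname{PSL}(2,\R)$ be discrete and faithful, and let $\mu$ be admissible. Then $\rho_0(Z_n)o$ converges almost surely to a point of $\partial\Hyp$. The law of the limit gives positive mass to each open set that meets the limit set of $\rho_0(\Gamma)$.
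\end{theorem}

The first assertion is also a special case of~\cite[Theorem~1.1]{MT}. The second holds because the law $\nu$ of the limit satisfies $\nu=\sum_g\mu(g)\rho_0(g)_*\nu$. Its support is therefore a nonempty closed $\Gamma$-invariant set, and every such set contains the limit set. For $[\rho_0]\in\T(M)$, the limit set is the whole circle.

\section{Proofs of Theorems~\ref{thm:proper} and~\ref{thm:linear}}\label{sec:deduce}

In this section we assume Theorem~\ref{thm:curve}. With $c_F=\min_{\gamma\in F}c_\gamma>0$, it gives
\begin{equation}\label{eq:ellL}
\ell(\rho)\ge c_FL(\rho)\qquad\text{for every }[\rho]\in\T(M).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:proper}}

The preimage under $\ell$ of a compact subset of $[0,C]$ is closed, since $\ell$ is continuous. By~\eqref{eq:ellL} it lies in the compact set $\{L\le C/c_F\}$. Hence it is compact. \qed

\subsection{Proof of Theorem~\ref{thm:linear}}

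The theorem follows from~\eqref{eq:ellL} and the next lemma, which does not involve the walk. In~\cite{AGG} such a bound is derived from inequalities of Maskit and Walsh. We use the collar lemma instead.

\begin{lemma}\label{lem:teich}
Given $[\rho_0]\in\T(M)$, there is $C>0$ such that $\dist_{Teich}([\rho_0],[\rho])\le CL(\rho)$ for every $[\rho]\in\T(M)$.
\end{lemma}

\begin{proof}
Write $L=L(\rho)$ and $I(\alpha)=\max_{\gamma\in F}i(\alpha,\gamma)$, where $i$ is the geometric intersection number. By the collar lemma~\cite[Chapter~4]{Bus}, the geodesic representing $\gamma\in F$ has an embedded collar of half-width $\log\coth(\abs{\gamma}_\rho/4)\ge2e^{-L/2}$. A simple closed geodesic $\alpha$ traverses this collar $i(\alpha,\gamma)$ times, so
\[
\abs{\alpha}_\rho\ge4e^{-L/2}I(\alpha).
\]
Taking $\alpha\in F$ gives $L\ge4e^{-L/2}$, and hence $L\ge1$. Using the hyperbolic metric in the definition of extremal length, we also get
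\[
\ext_\rho(\alpha)\ge\frac{\abs{\alpha}_\rho^2}{2\pi\abs{\chi(M)}}\ge\frac{8e^{-L}}{\pi\abs{\chi(M)}}\,I(\alpha)^2.
\]
The ratio $\ext_{\rho_0}/I^2$ is continuous on the compact space of projective measured foliations, so it is bounded. Formula~\eqref{eq:kerckhoff} now yields $2\dist_{Teich}([\rho_0],[\rho])\le L+C_0$, with $C_0\ge0$ independent of $\rho$. Finally $L+C_0\le(1+C_0)L$.
\end{proof}

\section{Proof of Theorem~\ref{thm:curve}}\label{sec:curve}

Fix a reference metric $\rho_0$, and abbreviate $\rho_0(g)x$ to $gx$. For nonempty open arcs $A,B\subset\partial\Hyp$, define
\[
S(A,B)=\{h\in\Gamma : h(\partial\Hyp\setminus A)\subset B\}.
\]

\subsection{Nested half-planes}

\begin{lemma}\label{lem:nested}
Suppose that $\rho_0(\gamma)$ is hyperbolic. There are nonempty open arcs $A,B$ such that
\[
\abs{h_1\dotsm h_k}_\rho\ge k\abs{\gamma}_\rho
\]
for every $[\rho]\in\T(M)$ and all $h_1,\dotsc,h_k\in S(A,B)$.
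\end{lemma}

\begin{proof}
Let $\gamma^-$ and $\gamma^+$ be the repelling and attracting fixed points of $\gamma$, and let $\xi$ be a third point of $\partial\Hyp$. Let $A$ be the open arc between $\gamma^-$ and $\xi$ that avoids $\gamma^+$. Let $B$ be the open arc between $\gamma\xi$ and $\gamma^+$ that avoids $\gamma^-$.

Now take any $\rho$, and let $\varphi$ be as in~\eqref{eq:conj}. We use the upper half-plane model. After conjugating $\rho$ by an isometry, which may reverse orientation, we can assume that $\varphi$ sends $\gamma^-,\xi,\gamma^+$ to $0,1,\infty$. Then $\rho(\gamma)z=\lambda z$ with $\log\lambda=\abs{\gamma}_\rho$, and
\[
\varphi(A)=(0,1),\qquad\varphi(B)=(\lambda,\infty).
\]
Let $P=\{z\in\Hyp:\abs{z-\frac12}\ge\frac12\}$ be the half-plane with ideal boundary $\partial\Hyp\setminus(0,1)$, and let $\partial P\subset\Hyp$ be the geodesic bounding it. If $h\in S(A,B)$, then by~\eqref{eq:conj} the ideal boundary of $\rho(h)P$ lies in $(\lambda,\infty)$. Thus $\abs{z}>\lambda$ on $\rho(h)P$, whereas $\abs{z}\le1$ on $\partial P$; see Figure~\ref{fig}. The function $\log\abs{z}$ is $1$-Lipschitz for the hyperbolic metric, so
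\begin{equation}\label{eq:gap}
\rho(h)P\subset P\qquad\text{and}\qquad\dist(\partial P,\rho(h)P)\ge\log\lambda=\abs{\gamma}_\rho.
\end{equation}

Put $w=h_1\dotsm h_k$ and $P_j=\rho(h_1\dotsm h_j)P$. By~\eqref{eq:gap}, we have $P=P_0\supset P_1\supset\dotsb\supset P_k$ and $\dist(\partial P_{j-1},P_j)\ge\abs{\gamma}_\rho$. For $x\in\partial P$, the segment from $x$ to $\rho(w)x$ meets $\partial P_0,\dotsc,\partial P_k$ in this order, so $\dist(x,\rho(w)x)\ge k\abs{\gamma}_\rho$. The same argument for $w^m$ gives $\dist(x,\rho(w)^mx)\ge mk\abs{\gamma}_\rho$, and we conclude by~\eqref{eq:stable}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[gray!25] (5.6,0) arc (0:180:1.2) -- cycle;
\draw (-3,0) -- (6.4,0);
\draw[thick] (1,0) arc (0:180:0.5);
\draw[thick] (5.6,0) arc (0:180:1.2);
\draw[dashed] (1,0) arc (0:180:1);
\draw[dashed] (2.4,0) arc (0:180:2.4);
\draw[<->] (0,1) -- (0,2.4) node[midway,right] {$\abs{\gamma}_\rho$};
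\draw[ultra thick] (0,0) -- (1,0);
\draw[ultra thick] (2.4,0) -- (6.4,0);
\node[below] at (0,0) {$0$};
\node[below] at (1,0) {$1$};
\node[below] at (2.4,0) {$\lambda$};
\node[below] at (0.5,-0.3) {$\varphi(A)$};
\node[below] at (4.4,-0.3) {$\varphi(B)$};
\node at (-0.25,0.45) {$\partial P$};
\node at (4.4,0.5) {$\rho(h)P$};
\end{tikzpicture}
\caption{A path from $\partial P$ to $\rho(h)P$ crosses a fundamental domain of $\rho(\gamma)$.}\label{fig}
\end{figure}

\subsection{Cutting the walk}

The next lemma involves only the reference metric.

\begin{lemma}\label{lem:cut}
For any nonempty open arcs $A,B$ there is $c>0$ such that, with positive probability, there are times $0=n_0<n_1<\dotsb$ satisfying
\[
\lim_{k\to\infty}\frac{k}{n_k}=c\qquad\text{and}\qquad Z_{n_{k-1}}^{-1}Z_{n_k}\in S(A,B)\quad\text{for all }k\ge1.
\]
\end{lemma}

\begin{proof}
We use the disk model, with $o=0$. Pick $a\in A$ and $b\in B$, and let $U$ and $V$ be the open Euclidean disks of radius $\delta$ about $a$ and $b$. We claim that, for small $\delta$,
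\begin{equation}\label{eq:northsouth}
h^{-1}o\in U\ \text{ and }\ ho\in V\quad\Longrightarrow\quad h\in S(A,B).
\end{equation}
Indeed, writing $hz=e^{i\theta}(z-u)/(1-\bar uz)$ with $u=h^{-1}o$, we find
\[
\abs{hz-ho}\,\abs{z-h^{-1}o}=1-\abs{ho}^2\qquad\text{for }\abs{z}=1.
\]
Choose $\epsilon\in(0,1)$ so that $A$ and $B$ contain the points of the circle within $\epsilon$ of $a$ and $b$ respectively, and take $\delta=\epsilon^2/8$. If $z\notin A$, then $\abs{z-h^{-1}o}\ge\epsilon/2$, while the right-hand side is less than $2\delta$. Hence $\abs{hz-b}<4\delta/\epsilon+\delta<\epsilon$, which proves~\eqref{eq:northsouth}.

Extend the steps to an i.i.d.\ sequence $(g_i)_{i\in\Z}$. Given $N\ge1$, call a time $t$ \emph{good} if
\[
g_{t+1}\dotsm g_{t+n}\,o\in V\quad\text{and}\quad(g_{t-n+1}\dotsm g_t)^{-1}o\in U\qquad\text{for all }n\ge N.
\]
As $n$ varies, these two sequences are independent random walks, driven by the admissible measures $\mu$ and $\check\mu(g)=\mu(g^{-1})$. By Theorem~\ref{thm:boundary}, with positive probability the first converges to a point of $V$ and the second to a point of $U$. We can therefore fix $N$ so that $p=\Pbb(0\text{ is good})>0$.

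Suppose that $s$ and $t$ are good and $t-s\ge N$, and let $h=g_{s+1}\dotsm g_t$. Then $ho\in V$ because $s$ is good, and $h^{-1}o\in U$ because $t$ is good. So $h\in S(A,B)$ by~\eqref{eq:northsouth}.

By Birkhoff's theorem for the shift on $(\Gamma^\Z,\mu^{\otimes\Z})$, the good times almost surely have density $p$ in the positive integers. On the event that $0$ is good, list the nonnegative good times as $0=t_0<t_1<\dotsb$, and set $n_k=t_{kN}$. Then $n_k-n_{k-1}\ge N$ and $k/n_k\to p/N$, so the lemma holds with $c=p/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
If $\rho_0(\gamma)$ is trivial or parabolic, then so is every $\rho(\gamma)$ by~\eqref{eq:conj}, and $\abs{\gamma}_\rho=0$. Otherwise, take $A$ and $B$ from Lemma~\ref{lem:nested}, and then $c$ from Lemma~\ref{lem:cut}. None of these depends on $\rho$. With positive probability, $Z_{n_k}$ is a product of $k$ elements of $S(A,B)$ for every $k$, and $k/n_k\to c$. Since $\ell(\rho)$ is an almost sure limit,
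\[
\ell(\rho)=\lim_{k\to\infty}\frac{\abs{Z_{n_k}}_\rho}{n_k}\ge\lim_{k\to\infty}\frac{k\abs{\gamma}_\rho}{n_k}=c\abs{\gamma}_\rho.\qedhere
\]
\end{proof}

\section{Surfaces with funnels}\label{sec:funnels}

Suppose that $M$ has $r\ge1$ boundary components. Let $\widehat{\T}(M)$ be the space of all marked complete hyperbolic metrics on its interior, topologized by their holonomies. Each end is now a cusp or a funnel. Fenchel--Nielsen coordinates identify $\widehat{\T}(M)$ with $[0,\infty)^r\times(0,\infty)^d\times\R^d$, where $d$ is the number of interior pants curves and a boundary length $0$ stands for a cusp.

\begin{proposition}
Theorems~\ref{thm:proper} and~\ref{thm:curve} hold with $\widehat{\T}(M)$ in place of $\T(M)$.
\end{proposition}

\begin{proof}
Divide $\widehat{\T}(M)$ into $2^r$ classes according to which ends are cusps. Two metrics in one class are related by a quasiconformal map compatible with the markings, so~\eqref{eq:conj} holds within each class. Fix $\rho_0$ in a class, with limit set $\Lambda$. In Lemma~\ref{lem:nested}, choose $\xi\in\Lambda\setminus\{\gamma^-,\gamma^+\}$. In the proof of Lemma~\ref{lem:cut}, choose $a=\gamma^{-1}\xi\in A\cap\Lambda$ and $b=\gamma^2\xi\in B\cap\Lambda$, so that Theorem~\ref{thm:boundary} still applies. Section~\ref{sec:curve} then proves Theorem~\ref{thm:curve} on this class, and we take the least of the $2^r$ constants.

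For Theorem~\ref{thm:proper}, add the boundary curves to $F$. Then $L$ is proper on $\widehat{\T}(M)$, by the Fenchel--Nielsen argument of Section~\ref{sec:teich}, and~\eqref{eq:ellL} holds. It remains to see that $\ell$ is continuous. Lift the holonomies of the free group $\Gamma$ to $\operatorname{SL}(2,\R)$, so that $\ell(\rho)$ is twice the top Lyapunov exponent of $\rho_*\mu$. By Furstenberg and Kifer~\cite{FK}, this exponent is continuous along a weakly convergent sequence of laws for which $\log\norm{\cdot}$ is uniformly integrable, provided no line is invariant under the support of the limit law. These conditions hold here: $\log\norm{\rho(g)}$ is at most a constant times the word length of $g$, locally uniformly in $\rho$, and each $\rho(\Gamma)$ is non-elementary.
\end{proof}

In particular, $\ell$ is proper on every closed subset of $\widehat{\T}(M)$, such as the Teichmüller space with prescribed boundary lengths. If the boundary lengths may vary, cusps have to be included, since $\ell$ stays bounded as a funnel shrinks to a cusp.

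\end{document}
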